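\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ee}{{\mathrm{e}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\HHH}{{\mathfrak{H}}}
\newcommand{\TTT}{{\mathscr{T}}}
\newcommand{\AAA}{{\mathscr{A}}}
\newcommand{\FFF}{{\mathscr{F}}}
\newcommand{\MMM}{{\mathscr{M}}}
\newcommand{\SSS}{{\mathscr{S}}}
\newcommand{\VVV}{{\mathscr{V}}}
\newcommand{\LLL}{{\mathscr{L}}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\ex}{\mathrel{\|}}
\DeclareMathOperator{\codim}{codim}
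\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Atkin--Lehner Translates of Toric Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\TTT(l)$ be the ring of toric modular forms on $\Gamma_1(l)$, and let
$\omega(l)$ be the number of primes dividing $l$. We prove that in weight
two the images of $\TTT(l)$ under the Atkin--Lehner operators span all but
a fraction $O(2^{-\omega(l)/50})$ of the modular forms. Hence, for almost
all $l$, products of two weight one Eisenstein series on $\Gamma_1(l)$ span
asymptotically all forms of weight two. The underlying arithmetic statement
is that almost every newform whose level has many prime factors has a twist
of the same level with nonzero central $L$-value.
\end{abstract}
\maketitle

%
%
\section{Introduction}\label{intro}

\subsection{}
The problem of building cusp forms out of Eisenstein series goes back to
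the expression of the discriminant through $E_4$ and $E_6$. On the
principal congruence subgroup $\Gamma(l)$ it has a complete answer:
Khuri-Makdisi \cite{KM} proved that for $l\geq3$ the Eisenstein series of
weight one generate all modular forms of weight at least two. On
$\Gamma_1(l)$, Borisov and Gunnells \cite{BG1} used toric varieties to
construct a Hecke stable ring $\TTT(l)$, generated for $l\geq5$ by certain
Eisenstein series of weight one, and asked how large it is. They later
showed that it accounts for all cusp forms of weight at least three
\cite{BG3}, but that in weight two it contains a newform $f$ only when
$L(f,1)\neq0$ \cite{BG2}. Central values obstruct in the same way in the
work of Dickson and Neururer \cite{DN}. Raum and Xia \cite{RX} remove the
obstruction by allowing Eisenstein series of higher level.

In this paper we keep the group $\Gamma_1(l)$ fixed, and show that
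the obstruction almost disappears once $\TTT(l)$ is moved around by the
Atkin--Lehner operators. As $l\to\infty$ in a set of density one, and more
generally whenever $\omega(l)\to\infty$, we obtain the following.
\begin{itemize}
\item The translates of the weight two toric forms span a subspace of
relative dimension tending to $1$.
\item The same holds for the products of two Eisenstein series of weight one
on $\Gamma_1(l)$.
\item Almost every weight two newform of level $l$ has a twist of level $l$
whose central value is not zero.
\end{itemize}

\subsection{}
We now state the main result precisely. Let $\MMM_2(l)$ be the space of
holomorphic modular forms of weight two on $\Gamma_1(l)$. Its dimension is
$\asymp l^2$. For $l\geq5$ the weight two part $\TTT_2(l)$ of the toric
ring is spanned by the pairwise products of the series
\[
s_{a/l}(\tau)=\frac1{2\pi\ii}\,
\frac{\vartheta'(a/l,\tau)}{\vartheta(a/l,\tau)},\qquad a=1,\dots,l-1,
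\]
where $\vartheta$ is the odd Jacobi theta function. We write $c\ex l$ if
$c$ divides $l$ and $(c,l/c)=1$. Each such $c$ gives an Atkin--Lehner
operator $W_c$, and we put
\[
\AAA_2(l)=\sum_{c\ex l}\TTT_2(l)\bigm|W_c\ \subset\ \MMM_2(l).
\]
Theorem~\ref{main} asserts that
\begin{equation}\label{headline}
\frac{\dim\AAA_2(l)}{\dim\MMM_2(l)}=1-O\bigl(2^{-\omega(l)/50}\bigr)
\end{equation}
for all $l\geq5$, with an absolute implied constant. For almost all $l$ the
error term is $O((\log l)^{-1/3})$. The level need not be squarefree, and
forms are counted without weights.

\subsection{}
The closest earlier results that we know concern a single central value at
prime level. For the newforms on $\Gamma_1(l)$, counted with harmonic
weights, Djankovi\'c \cite{Dj} obtained the nonvanishing proportion $1/3$,
and Zhou \cite{Zhou} obtained $1/2$ in odd weight at least five. At level
one and growing weight, Jin \cite{Jin} and Xue \cite{Xue} reach proportion
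one by arguments modulo $2$. For a fixed form, Rohrlich \cite{Ro} and
Chinta \cite{Ch} produce many nonvanishing twists, but these have larger
level than the form itself.

We use a mollifier, as in \cite{IS, KoMi}. On its own a mollifier gives a
proportion less than one, because the mollified value has mean $1$ and
variance of constant size. What we add is that the mollified values of the
Atkin--Lehner twists of one form are nearly uncorrelated, so that their
average has small variance. Each half of the approximate functional
equation decorrelates for its own reason. In the first half the reason is
that the twisting character is a component of the nebentypus, which varies
in the family. In the second half it is that the root numbers of the twists
differ by squares of Hecke eigenvalues.

One expects that $\TTT_2(l)$ alone has relative dimension tending to $1$ as
$l\to\infty$. We do not prove this, and \eqref{headline} says nothing when
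$\omega(l)$ is bounded (see Remark~\ref{limits}).

\subsection{}
The paper is organized as follows. In \S\ref{translates} we reduce
\eqref{headline} to counting the newforms all of whose Atkin--Lehner twists
vanish at the center. In \S\ref{identity} we derive an inequality that
such a form must satisfy. In \S\ref{squares} we show that this inequality
rarely holds, and in \S\ref{dimension} we deduce the main theorem. An
appendix (\S\ref{appendix}) collects the standard analytic tools that we
use.

%
%
\section{Translates and twists}\label{translates}

\subsection{}
Let $\FFF(N)$ be the set of normalized newforms of weight two on
$\Gamma_1(N)$. We write $f\in\FFF(N)$ as
$\sum\lambda_f(n)\sqrt n\,\ee^{2\pi\ii n\tau}$, and denote its nebentypus
by $\chi_f$. Then $|\lambda_f(n)|\leq\sigma_0(n)$, the number of divisors
of $n$. If $q$ is a prime dividing $N$, then $|\lambda_f(q)|\leq1$ and
$\lambda_f(qn)=\lambda_f(q)\lambda_f(n)$ for all $n$. It is convenient to
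center the $L$-function at the origin:
\[
D(u,f)=L(f,1+u)=\sum_{n\geq1}\lambda_f(n)n^{-1/2-u}.
\]
With $A=\sqrt N/2\pi$, the functional equation reads
\begin{equation}\label{fe}
A^u\Gamma(1+u)D(u,f)=\varepsilon(f)A^{-u}\Gamma(1-u)D(-u,\bar f),
\qquad|\varepsilon(f)|=1.
\end{equation}

If $N\mid l$, let $\SSS_f(l)$ be the span of the forms $f(e\tau)$ with
$e\mid l/N$. The space of cusp forms in $\MMM_2(l)$ is the direct sum of
these subspaces. We use toric forms only through the following result.

\begin{theorem}[{Borisov--Gunnells \cite[Theorem 4.11]{BG2}}]\label{bg}
The space $\TTT_2(l)$ is the direct sum of a space of Eisenstein series and
of those $\SSS_f(l)$ for which $L(f,1)\neq0$.
\end{theorem}

\subsection{}
We recall some facts from \cite{AL}. Let $f\in\FFF(N)$ have nebentypus
$\chi$. For $c\ex N$, factor $\chi=\chi_c\chi_{N/c}$ into characters modulo
$c$ and $N/c$. There is a newform $f_c\in\FFF(N)$, of the \emph{same}
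level, such that
\begin{equation}\label{twist}
\chi_{f_c}=\chi\bar\chi_c^{\,2},\qquad
\lambda_{f_c}(n)=\bar\chi_c(n)\lambda_f(n)\quad\hbox{for $(n,c)=1$.}
\end{equation}
The maps $f\mapsto f_c$ are commuting involutions of $\FFF(N)$, and
$(f_c)_{c'}=f_{cc'}$ if $(c,c')=1$.

For $c\ex l$, the operator $W_c$ is given by a matrix of determinant $c$
that normalizes $\Gamma_1(l)$. It therefore respects products, and
preserves the Eisenstein series of every weight. If $N\mid l$, it maps
$\SSS_f(l)$ isomorphically onto $\SSS_g(l)$, where $g=f_{(c,N)}$.

In the next lemma a \emph{phase} means a complex number of absolute value
one that depends on $f$ only through $\chi$.

\begin{lemma}\label{local}
Let $f\in\FFF(N)$ and $c\ex N$. Suppose that $\chi_c$ is primitive modulo
$c$, and put $g=f_c$. Then $|\lambda_f(q)|=1$ for all primes $q\mid c$, and
\begin{enumerate}
\item for a prime $q\mid N$, the eigenvalue $\lambda_g(q)$ is a phase times
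$\overline{\lambda_f(q)}$ if $q\mid c$, and a phase times $\lambda_f(q)$ if
$q\nmid c$;
\item $\varepsilon(g)$ is a phase times $\lambda_f(c^2)\varepsilon(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be the unitary automorphic representation attached to $f$, and
let $\eta$ be the Hecke character attached to $\bar\chi_c$. Then $g$
corresponds to $\pi\otimes\eta$.

Suppose $q^e\ex c$. The conductor of $\pi_q$ equals that of its central
character. Hence $\pi_q$ is the principal series of two unitary characters
$\mu_1,\mu_2$, where $\mu_1$ is unramified with $\mu_1(q)=\lambda_f(q)$,
and $\mu_2$ has conductor $q^e$. The product $\mu_1\mu_2$ is determined by
$\chi$, so $\mu_2(q)$ is a phase times $\lambda_f(q)^{-1}$. After twisting,
$\mu_2\eta_q$ is unramified and $\mu_1\eta_q$ has conductor $q^e$. Together
with \eqref{twist}, this proves (1).

The root number of a character $\mu$ of conductor $q^e$ is $\mu(q)^e$ times
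a normalized Gauss sum that depends only on the restriction of $\mu$ to the
units. Up to phases, the local root numbers of $\pi_q$ and
$\pi_q\otimes\eta_q$ are therefore $\lambda_f(q)^{-e}$ and
$\lambda_f(q)^{e}$. If instead $q^e\ex N/c$, then $\eta_q$ is unramified,
and twisting multiplies the local root number by the phase $\eta_q(q)^e$.
The other local root numbers do not change. This proves (2).
\end{proof}

\begin{definition}
For $Q\ex N$, let $\VVV(N,Q)$ be the set of $f\in\FFF(N)$ such that
$L(f_c,1)=0$ for every $c\ex Q$.
\end{definition}

\begin{proposition}\label{reduction}
Let $Q\ex l$. Then the codimension of $\AAA_2(l)$ in $\MMM_2(l)$ satisfies
\[
\codim\AAA_2(l)\leq\sum_{N\mid l}\sigma_0(l/N)\,
\sharp\VVV\bigl(N,(Q,N)\bigr)+O\bigl(l\,\sigma_0(l)\bigr).
\]
\end{proposition}

\begin{proof}
The error term bounds the number of cusps, and hence the dimension of the
space of Eisenstein series. Suppose that $f\in\FFF(N)$ does not lie in
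$\VVV(N,(Q,N))$. Then there is $c\ex Q$ such that $g=f_{(c,N)}$ has
$L(g,1)\neq0$. By Theorem~\ref{bg},
\[
\SSS_f(l)=\SSS_g(l)\bigm|W_c\ \subset\ \AAA_2(l).
\]
Each remaining $\SSS_f(l)$ has dimension $\sigma_0(l/N)$.
\end{proof}

%
%
\section{Mollified central values}\label{identity}

\subsection{}\label{setup}
In this section and the next, $N$ is large and $Q\ex N$ satisfies
$Q\leq N^{1/10}$. We put $\LLL=\log N$. The symbol $\Delta$ stands for
$\exp(C\sqrt{\omega(N)})$, where $C$ is an absolute constant that may
change from line to line. Thus
\begin{equation}\label{delta}
\prod_{q\mid N}\bigl(1+O(q^{-1/2})\bigr)\leq\Delta.
\end{equation}

Fix a factorization $Q=Q_1Q_2$ into coprime integers, and let
$R=2^{\omega(Q_1)}$. Let $\FFF'$ be the set of $f\in\FFF(N)$ such that
$\chi_{q^e}$ is primitive for every prime power $q^e\ex Q_1$, and
imprimitive for every prime power $q^e\ex Q_2$. As the factorization
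varies, the sets $\FFF'$ partition $\FFF(N)$. Lemma~\ref{local} applies to
all $f\in\FFF'$ and $c\ex Q_1$.

Choose once and for all a smooth function $\phi\geq0$, compactly supported
in $(0,1/20)$ and of integral one. Put
\[
K(u)=\int\phi(\xi)N^{\xi u}\,d\xi.
\]
Integration by parts gives, for every $B>0$,
\begin{equation}\label{kbound}
K(u)\ll_B(1+|u|\LLL)^{-B}\max\bigl(1,N^{\re u/20}\bigr).
\end{equation}
For $g\in\FFF(N)$ let
$P(u,g)=\prod_{q\mid Q_1}(1-\lambda_g(q)q^{-1/2-u})$. Then
$D^*(u,g)=P(u,g)D(u,g)$ is the Euler product of $g$ with the primes
dividing $Q_1$ omitted. Define
\begin{align*}
S^+(g)&=\frac1{2\pi\ii}\int_{(2)}A^u\Gamma(u)K(u)D^*(u,g)\,du,\\
S^-(g)&=\frac1{2\pi\ii}\int_{(2)}A^u\Gamma(u)K(-u)P(-u,g)D(u,\bar g)\,du,\\
M(g)&=\frac1{2\pi\ii}\int_{(2)}\frac{K(v)}{D^*(v,g)}\,\frac{dv}v.
\end{align*}
The last of these is the mollifier. Finally, let
\[
\beta=\frac1{2\pi\ii}\int_{(2)}A^u\Gamma(u)K(u)\,du
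=\int\phi(\xi)\exp(-A^{-1}N^{-\xi})\,d\xi\ \geq\ \frac12,
\]
and for $f\in\FFF'$ set
\[
X(f)=\sum_{c\ex Q_1}\bigl(S^+(f_c)M(f_c)-\beta\bigr),\qquad
Y(f)=\sum_{c\ex Q_1}\varepsilon(f_c)S^-(f_c)M(f_c).
\]

\begin{proposition}\label{large}
If $f\in\FFF'\cap\VVV(N,Q)$, then $|X(f)|+|Y(f)|\geq R/2$.
\end{proposition}

\begin{proof}
If $L(g,1)=0$, then the integrand of $S^+(g)$ is entire. Move the contour
to $\re u=-2$, apply \eqref{fe}, and replace $u$ by $-u$. Since
$\Gamma(u)=\Gamma(1+u)/u$, the result is
$S^+(g)+\varepsilon(g)S^-(g)=0$. Multiply by $M(g)$ and sum over $g=f_c$ to
get $X(f)+Y(f)=-R\beta$.
\end{proof}

\subsection{}
We next expand $S^\pm M$ linearly in the eigenvalues of $g$. If $F(u,v)$ is
holomorphic for $\re u,\re v>0$ and bounded in closed vertical strips
there, write
\[
I^\pm[F]=\frac1{(2\pi\ii)^2}\int_{(\sigma)}\int_{(\sigma)}
A^u\Gamma(u)K(\pm u)\frac{K(v)}v\,F(u,v)\,du\,dv.
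\]
This does not depend on $\sigma>0$. We take $\sigma$ large to truncate
sums, and $\sigma=1/\LLL$ to estimate them. In the second case put
\[
u=\sigma+\ii t,\qquad v=\sigma+\ii t',\qquad
T=2+(|t|+|t'|)\LLL.
\]
By \eqref{kbound}, the kernel of $I^\pm$ is then $\ll_B\LLL^2T^{-B}$. So
Minkowski's inequality shows that for any family $\{F_k\}$,
\begin{equation}\label{mink}
\sum_k|F_k(u,v)|^2\leq HT^9\ \hbox{ for all $t,t'$}
\quad\Longrightarrow\quad\sum_k|I^\pm[F_k]|^2\ll H.
\end{equation}
We also put $\theta_p=\min(2,T\log p/\LLL)$, which bounds
$|p^{\pm\ii t}-p^{-\ii t'}|$. Splitting the primes at $\log p=\LLL/T$ and
using Mertens' estimates, we find
\begin{equation}\label{mertens}
\sum_{p\leq z}\frac{\theta_p}p\leq
2\log\Bigl(2+\frac{T\log z}\LLL\Bigr)+O(1),\qquad
\sum_p\frac{\theta_p}{p^{1+2/\LLL}}\leq2\log T+O(1).
\end{equation}

Both expansions come from one identity. The Hecke relation
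$\lambda_g(p)\lambda_g(p^j)=\lambda_g(p^{j+1})+\chi_g(p)\lambda_g(p^{j-1})$
gives
\begin{multline}\label{euler}
\bigl(1-\lambda_g(p)y+\chi_g(p)y^2\bigr)\sum_{j\geq0}\lambda_g(p^j)x^j\\
=1-\chi_g(p)y(x-y)+(x-y)\bigl(1-\chi_g(p)xy\bigr)
\sum_{j\geq1}\lambda_g(p^j)x^{j-1}.
\end{multline}
From now on $x=p^{-1/2-u}$ and $y=p^{-1/2-v}$.

\begin{lemma}\label{first}
There are numbers $B(n,d)$, independent of $g\in\FFF(N)$, such that
\[
S^+(g)M(g)=\beta+\sum_{\substack{1<nd^2\leq N\\(n,Q_1)=(d,N)=1}}
B(n,d)\lambda_g(n)\chi_g(d)+O(N^{-1}),
\]
and such that for every integer $e\geq1$,
\begin{equation}\label{progression}
\sum_{\substack{nd^2>1\\nd^2\equiv1\bmod e}}|B(n,d)|^2\ll e^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{euler},
\[
\frac{D^*(u,g)}{D^*(v,g)}=\sum_{(n,Q_1)=(d,N)=1}
b(n,d)\lambda_g(n)\chi_g(d),
\]
where $b$ is multiplicative in the pair $(n,d)$, vanishes unless $d$ is
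squarefree, and is given by
\[
b(p^j,1)=(x-y)x^{j-1}\quad(j\geq1),\qquad
b(p^j,p)=-(x-y)x^jy\quad(j\geq0).
\]
Put $B(n,d)=I^+[b(n,d)]$. Since
$(2\pi\ii)^{-1}\int_{(2)}K(v)\,dv/v=1$, we have $B(1,1)=\beta$. On
$\re u=\re v=\sigma$,
\begin{equation}\label{bbound}
|b(n,d)|\leq(nd^2)^{-1/2-\sigma}\prod_{p\mid nd}|p^{-\ii t}-p^{-\ii t'}|.
\end{equation}
For fixed large $\sigma$ the kernel of $I^+$ has integral
$\ll N^{3\sigma/5}$ in absolute value. Hence the terms with $nd^2>N$
contribute $O(N^{-1})$.

Now let $\sigma=1/\LLL$, and define the multiplicative function
$h(k)=\prod_{p\mid k}4\theta_p\leq8^{\omega(k)}$. An integer $k>1$ has at
most $2^{\omega(k)}$ representations $k=nd^2$ with $d$ squarefree. Thus
\[
\sum_{nd^2=k}|b(n,d)|^2\leq k^{-1-2\sigma}\prod_{p\mid k}2\theta_p^2
\leq\frac{T\log k}\LLL\,h(k)\,k^{-1-2\sigma},
\]
where we used $\theta_p\leq T\log k/\LLL$ for one prime $p\mid k$ and
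$\theta_p\leq2$ for the others.

We sum this over $k>1$ with $k\equiv1\bmod e$. Each term is
$\ll Tk^{-9/10}$, so those with $k\leq4e^2$ contribute $\ll Te^{-1/2}$. For
$z\geq4e^2$, Shiu's theorem (\S\ref{shiu}) and \eqref{mertens} bound the
contribution of $z<k\leq2z$ by
\[
\ll\frac T{\LLL\,\varphi(e)}\,z^{-2/\LLL}
\Bigl(2+\frac{T\log z}\LLL\Bigr)^8.
\]
The sum over $z=2^j\cdot4e^2$ is $\ll T^9/\varphi(e)\ll T^9e^{-1/2}$. Now
\eqref{progression} follows from \eqref{mink}.
\end{proof}

\subsection{}
In the second expansion the primes dividing $N$ must be kept apart. Let
$\mm=(m_1,m_2,m_3)$ range over the triples such that $m_1\mid Q_1$, every
prime factor of $m_2$ divides $N$, and $m_3\mid N/Q_1$. With $\mu$ the
M\"obius function, put
\[
\gamma_g(\mm)=\mu(m_1)\mu(m_3)\lambda_g(m_1m_3)\overline{\lambda_g(m_2)}.
\]
Then $|\gamma_g(\mm)|\leq1$. By \eqref{delta},
\begin{equation}\label{msum}
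\sum_\mm\frac{2^{\omega(m_1m_2)}}{\sqrt{m_1m_2m_3}}\leq\Delta.
\end{equation}

\begin{lemma}\label{second}
There are numbers $C_\mm(n;\chi_g)$, depending on $g$ only through
$\chi_g$, such that
\[
S^-(g)M(g)=\sum_\mm\frac{\gamma_g(\mm)}{\sqrt{m_1m_2m_3}}
\sum_{\substack{n\leq N^{4/5}\\(n,N)=1}}C_\mm(n;\chi_g)\lambda_g(n)
+O(N^{-1}),
\]
and such that $\sum_n|C_\mm(n;\chi_g)|^2\ll1$ uniformly in $\mm$ and
$\chi_g$.
\end{lemma}

\begin{proof}
We have $S^-(g)M(g)=I^-[P(-u,g)D(u,\bar g)/D^*(v,g)]$. The Euler factors
at the primes dividing $N$ multiply out to
\[
\sum_\mm\frac{\gamma_g(\mm)}{\sqrt{m_1m_2m_3}}
\Bigl(\frac{m_1}{m_2}\Bigr)^um_3^{-v}.
\]
Let $p\nmid N$, and write $\zeta=\chi_g(p)$. Since
$\overline{\lambda_g(p^j)}=\bar\zeta^j\lambda_g(p^j)$, the factor at $p$ is
\eqref{euler} with $x$ replaced by $\bar\zeta x$, namely
\[
1-xy+\zeta y^2+(\bar\zeta x-y)(1-xy)
\sum_{j\geq1}\lambda_g(p^j)(\bar\zeta x)^{j-1}.
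\]
Write the product of these factors as $\sum_{(n,N)=1}a(n)\lambda_g(n)$.
Each $a(n)$ is an Euler product that converges absolutely for
$\re u,\re v>0$. Put
\[
C_\mm(n;\chi_g)=I^-\bigl[(m_1/m_2)^um_3^{-v}a(n)\bigr].
\]
For fixed large $\sigma$ we have $a(n)\ll4^{\omega(n)}n^{-\sigma}$. Since
$m_1\leq N^{1/10}$, this gives
$C_\mm(n;\chi_g)\ll4^{\omega(n)}(N^{13/20}/n)^\sigma$. So the terms with
$n>N^{4/5}$ contribute $O(N^{-1})$.

Now let $\sigma=1/\LLL$, so that $(m_1/m_2)^um_3^{-v}\ll1$. The sum
$\sum_n|a(n)|^2$ is the product over $p\nmid N$ of
\begin{multline*}
|1-xy+\zeta y^2|^2+\frac{|\bar\zeta x-y|^2\,|1-xy|^2}{1-|x|^2}\\
=1+|\bar x-y|^2+2\re\bigl(\zeta y(y-\bar x)\bigr)+O(p^{-2}).
\end{multline*}
As $|\bar x-y|\leq\theta_p\,p^{-1/2-\sigma}$, this factor is at most
$1+4\theta_p\,p^{-1-2\sigma}+O(p^{-2})$. By \eqref{mertens} the product is
$\ll T^8$, and \eqref{mink} completes the proof.
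\end{proof}

%
%
\section{Mean squares}\label{squares}

\subsection{}
For $f\in\FFF(N)$, let $\|f\|^2$ be the integral of $|f|^2$ over
$\Gamma_0(N)\backslash\HHH$ with respect to Euclidean area. Give $f$ the
mass $\varphi(N)^{-1}\|f\|^{-2}$. We write $\PP$ for the resulting measure
on $\FFF(N)$, and $\EE$ for its integral. The integral over $\FFF'$ is
denoted by $\EE'$.

Let $N_2=N/\prod_{q\mid Q_2}q$. The nebentypus of any $f\in\FFF'$ is
induced from a character modulo $N_2$. The proportion of such characters is
\[
w=\frac{\varphi(N_2)}{\varphi(N)}\leq\prod_{q\mid Q_2}\frac1{q-1}.
\]
Applying the large sieve (Lemma~\ref{sieve}) to each character in turn, we
obtain
\begin{equation}\label{ls}
\EE'\Bigl|\sum_{n\leq N}\alpha_n(\chi_f)\lambda_f(n)\Bigr|^2
\ll\frac w{\varphi(N_2)}\sum_{\chi\bmod N_2}\ \sum_{n\leq N}
|\alpha_n(\chi)|^2
\end{equation}
for arbitrary coefficients $\alpha_n(\chi)$. In particular
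$\PP(\FFF')\ll w$.

Each of $X$ and $Y$ is a sum of $R$ terms. The next two propositions show
that both sums have square-root cancellation.

\begin{proposition}\label{xbound}
We have $\EE'|X|^2\ll wR\Delta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{first} and \eqref{twist}, and since $R\leq N$,
\[
X(f)=\sum_{\substack{n\leq N\\(n,Q_1)=1}}\alpha_n(\chi_f)\lambda_f(n)+O(1),
\qquad
\alpha_n(\chi)=\sum_{c\ex Q_1}\sum_dB(n,d)\chi(d)\bar\chi_c(nd^2).
\]
Here $d$ is prime to $N$ and $1<nd^2\leq N$.

Expand $|\alpha_n(\chi)|^2$ as a sum over $c,d,c',d'$, and average over
$\chi$ modulo $N_2$. The components of $\chi$ modulo $N/Q$ and modulo the
prime powers $q^e\ex Q_1$ vary independently. The first component forces
$d\equiv d'\bmod N/Q$. Since $d,d'\leq N^{1/2}<N/Q$, this means $d=d'$.
What remains is the average of $\bar\chi_c(nd^2)\chi_{c'}(nd^2)$. This
equals $1$ if
\[
nd^2\equiv1\bmod e,\qquad\hbox{where $e=cc'/(c,c')^2$,}
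\]
and is zero otherwise. Each $e\ex Q_1$ arises from exactly $R$ pairs
$(c,c')$. By \eqref{ls}, \eqref{progression} and \eqref{delta},
\[
\EE'|X|^2\ll w+wR\sum_{e\ex Q_1}e^{-1/2}\ll wR\Delta.\qedhere
\]
\end{proof}

\begin{proposition}\label{ybound}
We have $\EE'|Y|^2\ll wR\Delta$.
\end{proposition}

\begin{proof}
Insert Lemma~\ref{second} into the definition of $Y$. For each $\mm$, sort
the divisors $c\ex Q_1$ into classes according to which primes of $m_1m_2$
divide $c$. There are at most $2^{\omega(m_1m_2)}$ classes $\kappa$, and
\[
Y(f)=\sum_\mm\frac1{\sqrt{m_1m_2m_3}}\sum_\kappa Y_{\mm,\kappa}(f)+O(1),
\]
where
\[
Y_{\mm,\kappa}(f)=\sum_{c\in\kappa}\varepsilon(f_c)\gamma_{f_c}(\mm)
\sum_{\substack{n\leq N^{4/5}\\(n,N)=1}}
C_\mm(n;\chi_{f_c})\lambda_{f_c}(n).
\]

Fix $\mm$ and $\kappa$, and note that $(m_3,c)=1$. By
Lemma~\ref{local}(1), $\gamma_{f_c}(\mm)$ is a phase times a number of
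absolute value at most one that is the same for all $c\in\kappa$. By
Lemma~\ref{local}(2), $\varepsilon(f_c)$ is a phase times
$\lambda_f(c^2)\varepsilon(f)$. We remove the common factors and use
\eqref{twist}. With $\chi=\chi_f$ and suitable phases $\rho_c(\chi)$, we get
\[
|Y_{\mm,\kappa}(f)|\leq\Bigl|\sum_{c\in\kappa}
\sum_{\substack{n\leq N^{4/5}\\(n,N)=1}}
\rho_c(\chi)\,\bar\chi_c(n)\,C_\mm(n;\chi\bar\chi_c^{\,2})\,
\lambda_f(c^2n)\Bigr|.
\]
The integers $c^2n$ that occur here are at most $N$. They are also pairwise
distinct, because $c\mid N$ and $(n,N)=1$. Hence \eqref{ls} and
Lemma~\ref{second} give $\EE'|Y_{\mm,\kappa}|^2\ll wR$. The proposition now
follows from Minkowski's inequality and \eqref{msum}.
\end{proof}

\begin{corollary}\label{harmonic}
We have $\PP(\VVV(N,Q))\ll2^{-\omega(Q)}\Delta$.
\end{corollary}

\begin{proof}
Propositions~\ref{large}, \ref{xbound} and~\ref{ybound} show that
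$\PP(\FFF'\cap\VVV(N,Q))\ll w\Delta/R$. The sum of $w/R$ over all
factorizations $Q=Q_1Q_2$ is at most
\[
\prod_{q\mid Q}\Bigl(\frac12+\frac1{q-1}\Bigr)\leq2^{-\omega(Q)}\Delta.
\qedhere
\]
\end{proof}

%
%
\section{The dimension of the span}\label{dimension}

\subsection{}
To pass from $\PP$ to dimensions we must know that the norms $\|f\|$ are
rarely large. The idea of controlling them by short sums of eigenvalues is
that of Kowalski and Michel \cite{KoMi}. Since an upper bound is all we
need, the argument is brief.

\begin{lemma}\label{weights}
We have $\EE\|f\|^4\ll N^2\Delta$.
\end{lemma}

\begin{proof}
For $p\nmid N$ let
$t_p=|\lambda_f(p)|^2-1=\bar\chi_f(p)\lambda_f(p^2)$, which lies in
$[-1,3]$. Let $Z=\sum t_p/p$, summed over $p\leq\sqrt N$ with $p\nmid N$.
By Lemma~\ref{norm}, it suffices to prove $\EE\exp(2Z)\ll1$.

For $j\geq0$ put $y_j=2^{2^j}$, and let $Z_j$ be the part of $Z$ with
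$y_j\leq p<y_{j+1}$. Lemma~\ref{sieve} gives $\PP(\FFF(N))\ll1$ and
$\EE|Z_j|^2\ll1/y_j$. Let $J(f)$ be the largest $j$ such that
$|Z_j|>2^{-j}$, or $0$ if there is none. Then $\PP(J=j)\ll4^j/y_j$. If
$J(f)=j$, then
\[
Z\leq3\sum_{p<y_{j+1}}\frac1p+1,
\]
so $\exp(2Z)\ll64^j$. Therefore $\EE\exp(2Z)\ll\sum_j256^j/y_j\ll1$.
\end{proof}

\begin{theorem}\label{count}
There is an absolute constant $C$ with the following property. If $Q\ex N$
and $Q\leq N^{1/10}$, then the number of newforms $f\in\FFF(N)$ such that
$L(f_c,1)=0$ for all $c\ex Q$ is
\[
\ll N^2\,2^{-\omega(Q)/2}\exp\bigl(C\sqrt{\omega(N)}\bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $N$ is large. By the Cauchy--Schwarz inequality,
\[
\sharp\VVV(N,Q)=\varphi(N)\,\EE\bigl(\mathbf 1_{\VVV(N,Q)}\|f\|^2\bigr)
\leq N\,\PP(\VVV(N,Q))^{1/2}\bigl(\EE\|f\|^4\bigr)^{1/2}.
\]
Apply Corollary~\ref{harmonic} and Lemma~\ref{weights}.
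\end{proof}

\begin{theorem}\label{main}
Let $\delta(l)=1-\dim\AAA_2(l)/\dim\MMM_2(l)$.
\begin{enumerate}
\item For all $l\geq5$ we have $\delta(l)\ll2^{-\omega(l)/50}$.
\item For all $l$ outside a set of density zero we have
$\delta(l)\ll(\log l)^{-1/3}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q\ex l$ satisfy $Q\leq l^{1/20}$. We claim that
\begin{equation}\label{general}
\delta(l)\ll2^{-\omega(Q)/2}\exp\bigl(C\sqrt{\omega(l)}\bigr).
\end{equation}
Use Proposition~\ref{reduction}, and write $N=l/e$. Since
$\sharp\FFF(N)\ll N^2$, the terms with $e>\sqrt l$ and the error term
together contribute $O(l^{7/4})$. This is acceptable because
$2^{\omega(Q)}\leq l^{1/20}$. If $e\leq\sqrt l$, then $(Q,N)\ex N$, and
\[
(Q,N)\leq N^{1/10},\qquad\omega((Q,N))\geq\omega(Q)-\omega(e).
\]
By Theorem~\ref{count}, these terms contribute
\[
\ll l^2\,2^{-\omega(Q)/2}\exp\bigl(C\sqrt{\omega(l)}\bigr)
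\sum_{e\geq1}\frac{\sigma_0(e)2^{\omega(e)/2}}{e^2}.
\]
The series converges, which proves \eqref{general}.

For (1), let $Q$ be the product of the $\lfloor\omega(l)/20\rfloor$
smallest prime powers $q^e\ex l$. Then $Q\leq l^{1/20}$, and
$2^{-\omega/40}\exp(C\sqrt\omega)\ll2^{-\omega/50}$.

For (2), consider $z<l\leq2z$, and let $Q$ be the largest divisor of $l$
composed of primes up to $z^{1/\log\log z}$. The average of $\log Q$ is
$O(\log z/\log\log z)$, so $Q\leq l^{1/20}$ with $o(z)$ exceptions. By the
Tur\'an--Kubilius inequality, both $\omega(Q)$ and $\omega(l)$ are
$(1+o(1))\log\log z$ with $o(z)$ exceptions. Since $\frac12\log2>\frac13$,
the statement follows from \eqref{general}.
\end{proof}

\begin{corollary}
The span of the products of two weight one Eisenstein series on
$\Gamma_1(l)$ has relative codimension $O(2^{-\omega(l)/50})$ in
$\MMM_2(l)$. For almost all $l$, its relative codimension is
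$O((\log l)^{-1/3})$.
\end{corollary}

\begin{proof}
The space $\AAA_2(l)$ is spanned by the products
$(s_{a/l}|W_c)(s_{b/l}|W_c)$, and each factor is such an Eisenstein series.
\end{proof}

\subsection{}
Theorem~\ref{count} gives one nonvanishing twist for most forms. Because
twisting permutes $\FFF(N)$, it gives many.

\begin{corollary}
Let $\omega=\omega(N)$. For all but $O(N^2\exp(-\sqrt\omega))$ newforms
$f\in\FFF(N)$, at least $2^{\omega-O(\sqrt\omega)}$ of the $2^\omega$
divisors $c\ex N$ satisfy $L(f_c,1)\neq0$.
\end{corollary}

\begin{proof}
We may assume that $\omega$ is large. Let $Q$ be the product of the
$\lceil C'\sqrt\omega\,\rceil$ smallest prime powers $q^e\ex N$, where $C'$
is a large constant. Then $Q\leq N^{1/10}$, and Theorem~\ref{count} gives
$\sharp\VVV(N,Q)\ll N^2\exp(-\sqrt\omega)$.

For each $c'\ex N/Q$ the map $f\mapsto f_{c'}$ is a bijection. Hence at
most $2\,\sharp\VVV(N,Q)$ forms $f$ have $f_{c'}\in\VVV(N,Q)$ for more than
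half of these $c'$. For any other $f$, at least $2^{\omega-\omega(Q)-1}$
divisors $c'$ admit some $c''\ex Q$ with $L(f_{c'c''},1)\neq0$.
\end{proof}

\begin{remark}
By Kato's theorem \cite[Corollary 14.3]{Kato}, if $L(g,1)\neq0$ then the
quotient of $J_1(N)$ attached to $g$ has finitely many rational points. So
when $\omega(N)$ is large, almost every newform has a twist of the same
level whose abelian variety has rank zero.
\end{remark}

\begin{remark}\label{limits}
The ring $\TTT(l)$ is stable under the Fricke involution $W_l$ \cite{BG1}.
Hence $\AAA_2(l)=\TTT_2(l)$ if $l$ is a prime power, and our method gains
nothing there. Nor can one hope for $\AAA_2(l)=\MMM_2(l)$ in general. A
newform with trivial nebentypus equals all of its twists $f_c$, so it lies
outside $\AAA_2(l)$ whenever its root number is $-1$.
\end{remark}

%
%
\section{Appendix: analytic background}\label{appendix}

\subsection{}
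Here we record three known estimates in the form in which they were used.
General references are \cite{IK} and, for the first estimate, \cite{Duke}.

\begin{lemma}\label{sieve}
For any character $\chi$ modulo $N$ and any complex numbers $\alpha_n$,
\[
\sum_{f\in\FFF(N),\ \chi_f=\chi}\frac1{\|f\|^2}
\Bigl|\sum_{n\leq N}\alpha_n\lambda_f(n)\Bigr|^2
\ll\sum_{n\leq N}|\alpha_n|^2.
\]
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma_0(N)$ does not fix $\infty$, then
$\im\tau\cdot\im\gamma\tau\leq N^{-2}$. So the region $0\leq\re\tau<1$,
$\im\tau>1/N$ injects into $\Gamma_0(N)\backslash\HHH$. Let
$F=\sum a_n\sqrt n\,\ee^{2\pi\ii n\tau}$ be any cusp form of weight two and
character $\chi$. Integrating $|F|^2$ over this region gives
\[
\frac1{4\pi}\sum_{n\geq1}|a_n|^2\ee^{-4\pi n/N}\leq\|F\|^2.
\]
Hence the functional $F\mapsto\sum_{n\leq N}\alpha_na_n$ has squared norm
$\ll\sum|\alpha_n|^2$. Distinct newforms are orthogonal, so the lemma is
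Bessel's inequality.
\end{proof}

\subsection{}\label{shiu}
Let $h$ be a multiplicative function with $0\leq h(p^j)\leq8$ for all prime
powers. Shiu's theorem \cite[Theorem 1]{Shiu} implies that for $e\geq1$ and
$z\geq4e^2$,
\[
\sum_{\substack{z<k\leq2z\\k\equiv1\bmod e}}h(k)\ll
\frac z{\varphi(e)\log z}\exp\Bigl(\sum_{p\leq2z}\frac{h(p)}p\Bigr),
\]
with an absolute implied constant.

\subsection{}
The last estimate bounds the Petersson norm by a short Euler product; compare
\cite{Li}.

\begin{lemma}\label{norm}
For $f\in\FFF(N)$, and with $\Delta$ as in \S\ref{setup},
\[
\|f\|^2\ll N\Delta\exp\Bigl(\sum_{p\leq\sqrt N,\ p\nmid N}
\frac{|\lambda_f(p)|^2-1}p\Bigr).
\]
\end{lemma}

\begin{proof}
By the Rankin--Selberg method, $\|f\|^2$ is an absolute constant times the
index of $\Gamma_0(N)$ in $SL_2(\ZZ)$ times the residue of
$\sum|\lambda_f(n)|^2n^{-s}$ at $s=1$. Up to the factor $\zeta(2s)$, this
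series differs from $L(s,f\times\bar f)$ only at the primes $q\mid N$. The
Euler factors at these primes are $\exp(O(1/q))$ for $s\geq1$. So
$\|f\|^2\ll N\Delta\,r$, where $r$ is the residue of $L(s,f\times\bar f)$.

The completed function $\xi(s)=s(s-1)\Lambda(s,f\times\bar f)$ is entire of
order one, and its zeros $\rho$ lie in $0\leq\re s\leq1$. The Hadamard
product gives $\xi'(s)/\xi(s)=\sum_\rho\re(s-\rho)^{-1}\geq0$ for real
$s>1$. Thus $\xi(1)\leq\xi(s_0)$, where $s_0=1+1/\log N$. The conductor is
at most $N^4$, and therefore
\[
r\ll\frac{L(s_0,f\times\bar f)}{\log N}
\ll\Delta\exp\Bigl(\sum_{p\nmid N}\frac{|\lambda_f(p)|^2-1}{p^{s_0}}\Bigr).
\]
Since $|\lambda_f(p)|\leq2$, the last sum differs by $O(1)$ from the sum in
the statement.
\end{proof}

%
%
\end{document}
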